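\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb R}
\newcommand{\qq}{\mathbb Q}
\newcommand{\ee}{\mathbb E}
\newcommand{\sd}{\mathsf d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\PP}{\mathcal P_2}
\newcommand{\UU}{\mathcal U}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\Lipb}{\operatorname{Lip}_b}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.-}}

\begin{document}

\title[Contraction implies convexity for arbitrary functionals]{Gradient flows: Wasserstein Contraction is equivalent to Geodesic Convexity for arbitrary functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

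\maketitle

\begin{abstract}
Bolley and Carrillo proved that a nonlinear diffusion equation in a ball contracts the Wasserstein distance if and only if its entropy is geodesically convex. We prove this equivalence, with the same constant on both sides, for every lower semicontinuous functional which has a gradient flow on the Wasserstein space over a complete Riemannian manifold or a Hilbert space. The new implication, from contraction to convexity, holds in every metric space with Euclidean tangents. It requires no smoothness, compactness or a priori semiconvexity. We apply it to nonlinear diffusions on metric measure spaces, and we also settle the case of nonlinear diffusions on the whole of $\rr^d$.
\end{abstract}

\footnote{Date: December 2026. Mathematics Subject Classification: 49Q22, 35K55, 30L99, 47H20. Keywords: gradient flows, optimal transport, contraction, geodesic convexity, nonlinear diffusions.}

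Our starting point is the equation
\begin{equation}\label{pde}
\partial_t u_t=\Delta f(u_t),
\end{equation}
with $f$ continuous and strictly increasing on $[0,+\infty)$ and $f(0)=0$. Following F.~Otto \cite{Otto}, one regards it as the gradient flow, for the quadratic Wasserstein distance $W_2$, of the entropy
$$
\UU(u)=\int U(u),\qquad U(r)=r\int_1^r\frac{f(s)}{s^2}\,ds,\quad U(0)=0 .
$$
R.~J.~McCann \cite{McC} showed that in $\rr^d$ this entropy is convex along geodesics when
\begin{equation}\label{mccann}
r\mapsto r^{-1+1/d}f(r)\quad\text{is nondecreasing on }(0,+\infty),
\end{equation}
and the distance between two solutions is then nonincreasing \cite{Otto,AGS}. F.~Bolley and J.~A.~Carrillo \cite[Th.~1]{BC} proved that, conversely, this contraction property forces \eqref{mccann}. Their theorem concerns $C^2$ nonlinearities and smooth positive solutions of the Neumann problem in a ball, and they point out that their argument is only formal in $\rr^d$.

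The passage from convexity to contraction is a general principle in Wasserstein space, see \cite[Chap.~11]{AGS} and \cite{Sav}. The opposite passage has been obtained one equation at a time. M.-K.~von~Renesse and K.-T.~Sturm \cite{vRS} proved it for the heat equation on a manifold, and L.~Ambrosio, N.~Gigli and G.~Savar\'e \cite{AGSbe} for the heat flow on metric measure spaces; a dimensional version is in \cite{BGGK}. In another direction, F.~Huang and Z.~Liu \cite{HL} recently found all the exponents $p$ for which the porous medium equation contracts $W_p$. For a general functional, S.~Daneri and G.~Savar\'e \cite{DS} derived convexity from the Evolution Variational Inequality, which is a priori stronger than contraction; see also \cite{MS}. For a smooth function on a manifold contraction is easily seen to suffice, and formal calculus suggests the same in Wasserstein space, see \cite[Sect.~2]{AMS}.

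In this note we prove that contraction implies convexity for all functionals at once. To our knowledge this is new.

\smallskip

We use the metric notion of gradient flow from \cite[Chap.~1]{AGS}. Let $(X,\sd)$ be a metric space, let $F:X\to(-\infty,+\infty]$ be lower semicontinuous, and let $\Dom F=\{F<+\infty\}$. We write $|\dot x_t|$ for the metric speed of a curve. Geodesics are minimizing and have constant speed on $[0,1]$. Given $\lambda\in\rr$, we say that $F$ is $\lambda$-convex along a geodesic $\gamma$ if
\begin{equation}\label{conv}
F(\gamma_\theta)\le(1-\theta)F(\gamma_0)+\theta F(\gamma_1)-\frac\lambda2\,\theta(1-\theta)\,\sd^2(\gamma_0,\gamma_1),\qquad 0<\theta<1 .
\end{equation}
A Borel function $g:X\to[0,+\infty]$ is a {\it strong upper gradient} of $F$ if
\begin{equation}\label{sug}
|F(\gamma_1)-F(\gamma_0)|\le\int_0^1 g(\gamma_s)\,|\dot\gamma_s|\,ds
\end{equation}
for all absolutely continuous curves $\gamma$ in $\Dom F$. The usual choice for $g$ is the slope
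$$
|\partial F|(x)=\limsup_{y\to x}\frac{(F(x)-F(y))^+}{\sd(x,y)},
$$
set to $+\infty$ outside $\Dom F$. A {\it gradient curve} for $g$ is a continuous curve $(x_t)_{t\ge0}$ with $F(x_t)\le F(x_0)$, such that $t\mapsto x_t$ and $t\mapsto F(x_t)\in\rr$ are locally absolutely continuous on $(0,+\infty)$ and
\begin{equation}\label{ede}
-\frac{d}{dt}F(x_t)=|\dot x_t|^2=g(x_t)^2\qquad\text{for a.e. }t>0 .
\end{equation}
We say that $F$ {\it has a gradient flow} if $|\partial F|$ is a strong upper gradient and a gradient curve for $|\partial F|$ starts from every point of $X$. The contraction property is
\begin{equation}\label{contr}
\sd(x_t,y_t)\le e^{-\lambda t}\,\sd(x_0,y_0),\qquad t\ge0,
\end{equation}
and the Evolution Variational Inequality for $(x_t)$ requires that, for every $y\in\Dom F$,
\begin{equation}\label{evi}
\frac12\frac{d}{dt}\sd^2(x_t,y)+\frac\lambda2\,\sd^2(x_t,y)\le F(y)-F(x_t)\qquad\text{for a.e. }t>0 .
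\end{equation}
Finally, $\PP(M)$ is the space of probability measures with finite second moment on $M$, with the distance $W_2$. Our main result is the following.

\begin{theorem}\label{main}
Let $M$ be a complete connected Riemannian manifold or a separable Hilbert space, and let $X\subset\PP(M)$ contain a geodesic between any two of its points. Let $F:X\to(-\infty,+\infty]$ be lower semicontinuous and have a gradient flow. For every $\lambda\in\rr$ the following are equivalent:
\begin{enumerate}
\item[(a)] any two gradient curves satisfy \eqref{contr};
\item[(b)] $F$ is $\lambda$-convex along every geodesic in $X$;
\item[(c)] any two points of $\Dom F$ are joined by a geodesic in $X$ along which $F$ is $\lambda$-convex;
\item[(d)] every gradient curve satisfies \eqref{evi}.
\end{enumerate}
\end{theorem}

In particular the best contraction rate of a Wasserstein gradient flow is always the best convexity modulus of its functional. One may take for $X$ the whole of $\PP(M)$, or the measures on a closed convex subset of $\rr^d$.

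The new implication is (a)$\Rightarrow$(b), and it rests on a single geometric property. By a theorem of B.~Kirchheim \cite{Kir}, if $G$ is a Lipschitz map from a rectangle of $\rr^2$ into a metric space $X$, then for a.e. $z$ there is a seminorm $N_z$ on $\rr^2$ with
$$
\sd(G(z+v),G(z))=N_z(v)+o(|v|).
$$
We say that $X$ has {\it Euclidean tangents} if, for every such $G$, the function $N_z^2$ is a quadratic form for a.e. $z$. This is the Lipschitz version of property (ET) of A.~Lytchak and S.~Wenger \cite{LW}. It passes to arbitrary subsets.

\begin{theorem}\label{metric}
Let $X$ be a metric space with Euclidean tangents, and let $F:X\to(-\infty,+\infty]$ be lower semicontinuous with a strong upper gradient $g$. Let $(S_t)_{t\ge0}$ be a semigroup of maps of $X$ whose orbits are gradient curves for $g$ and satisfy \eqref{contr}. Then $F$ is $\lambda$-convex along every geodesic in $X$. If $X$ is a length space, then the orbits also satisfy \eqref{evi}.
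\end{theorem}

Theorem \ref{metric} applies over nonsmooth base spaces too. Let $(M,\sd)$ be complete and separable. A finite measure $\mm$ on $M$ will be called {\it Hilbertian} if the Sobolev space $W^{1,2}(M,\mm)$ of \cite{AGSinv} is a Hilbert space. We shall see that $\PP(M)$ has Euclidean tangents when all finite measures on $M$ are Hilbertian. This is the case for Riemannian manifolds \cite{LP}, for locally CAT$(\kappa)$ spaces, Hilbert spaces included \cite{DGPS}, and for Alexandrov and RCD$(K,N)$ spaces with $N<\infty$ \cite{NPS}. Hence (a) implies (b) and (d) over all these spaces.

For nonlinear diffusions one Hilbertian measure $\mm$ is enough. The minimal relaxed slope is then given by $|D\phi|^2=\Gamma(\phi,\phi)$, where $\Gamma$ is a symmetric bilinear map with values in $L^1(\mm)$ which obeys the chain rule \cite[Sect.~4.3]{AGSduke}. By a solution to \eqref{pde} we mean a bounded family of densities $(u_t)_{t\geq0}$ with $f(u)\in L^2(0,T;W^{1,2})$ for all $T$ and
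\begin{equation}\label{weak}
\int\phi\,(u_t-u_s)\,d\mm=-\int_s^t\!\!\int\Gamma(\phi,f(u_r))\,d\mm\,dr,\qquad \phi\in W^{1,2},\quad s,t\ge0 .
\end{equation}

\begin{corollary}\label{diff}
Let $\mm$ be a Hilbertian measure on a bounded, complete and separable metric space, and let $X$ be the set of probability densities bounded by a constant $K$. Suppose that a solution to \eqref{pde} with values in $X$ starts from every point of $X$, and that any two such solutions satisfy \eqref{contr}. Then $\UU(u)=\int U(u)\,d\mm$ is $\lambda$-convex along every geodesic in $X$.
\end{corollary}

The first assumption is just existence together with the maximum principle, see \cite[Chap.~11]{Vaz} for domains and \cite[Sect.~3]{AMS} for regular $f$ on general spaces. On a ball the corollary gives back the necessity of \eqref{mccann} proved in \cite{BC}, see Remark \ref{ball}. On $\rr^d$ the entropy may take the value $-\infty$, but a short duality argument applies instead.

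\begin{proposition}\label{whole}
Suppose that \eqref{mccann} fails. Then there are uniform probability densities $u_0,v_0$ on two balls of $\rr^d$ with the following property. Any bounded, nonnegative, mass preserving distributional solutions $u,v\in C([0,\infty);L^1(\rr^d))$ to \eqref{pde} with these data satisfy $W_2(u_t,v_t)>W_2(u_0,v_0)$ for all small $t>0$.
\end{proposition}

Together with \cite[Cor.~2]{BC}, this gives the equivalence on $\rr^d$ which was left open there. We now prove these statements, beginning with Theorem \ref{metric}.

\bigskip

\noindent{\bf Proof of Theorem \ref{metric}.}

We let the flow sweep a curve and differentiate the resulting surface almost everywhere. Steps 4 and 5 are a nonsmooth version of the computations of F.~Otto and M.~Westdickenberg \cite{OW} and of \cite{DS}. The main difficulty is that the surface is not known to be Lipschitz, since the energy may be unbounded on it. Steps 1 to 3 rule this out.

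Fix an $L$-Lipschitz curve $\gamma:[0,1]\to X$ and set
$$
G(s,t)=S_t\gamma_s,\qquad \Phi(s,t)=F(G(s,t)),\qquad s\in[0,1],\ t\ge0 .
$$
The map $G$ is continuous in $t$ and $Le^{-\lambda t}$-Lipschitz in $s$, hence continuous. So $\Phi$ is lower semicontinuous, and in particular bounded from below on compact sets. It is nonincreasing in $t$ and finite for $t>0$. Fix $a>0$ and call an interval $I\subset[0,1]$ {\it good} if
$$
\sup_{s\in I}\Phi(s,t)<+\infty\qquad\text{for every }t>a .
$$

\step{Step 1: Regularity above a good interval} Let $I$ be a good compact interval with nonempty interior. Let $a<a'<t_0<t_1$ and $\Omega=I\times[t_0,t_1]$.

Along an orbit, the semigroup property and \eqref{contr} give $|\dot x_t|\le e^{|\lambda|t}|\dot x_r|$ whenever $0<r<t$ and both speeds exist. Squaring, integrating in $r$ and using \eqref{ede}, we get
$$
(t-a')\,|\dot x_t|^2\le e^{2|\lambda|t}\big(F(x_{a'})-F(x_t)\big)\qquad\text{for a.e. }t>a' .
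$$
For the orbits of $\gamma_s$, $s\in I$, the right-hand side is uniformly bounded on $[t_0,t_1]$. Hence their speeds are bounded there by a constant $C$. By \eqref{ede}, it follows that $G$ is Lipschitz on $\Omega$, that $\Phi$ is $C^2$-Lipschitz in $t$, and, with Fubini's theorem, that $g\circ G\le C$ a.e. in $\Omega$. By \eqref{sug}, $\Phi(\cdot,t)$ is then $CLe^{|\lambda|t_1}$-Lipschitz on $I$ for a.e. $t\in[t_0,t_1]$. By continuity in $t$ this holds for every $t\in[t_0,t_1]$. Thus $\Phi$ is Lipschitz on $\Omega$.

At a.e. $z=(s,t)\in\Omega$, the function $\Phi$ is therefore differentiable and $G$ has a Kirchheim seminorm $N=N_z$. Let $e_1,e_2$ be the coordinate vectors and $\omega=N(e_2)$. At a.e. $z$ we have $g(G(z))=\omega$ and
\begin{equation}\label{three}
\partial_{e_2}\Phi=-\omega^2,\qquad N(e_1)\le Le^{-\lambda t},\qquad |\partial_v\Phi|\le\omega\,N(v)\quad\text{for all }v\in\rr^2 .
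\end{equation}
The first two relations come from \eqref{ede} and \eqref{contr}. For $v\in\qq^2$ the third follows by differentiating \eqref{sug} along almost every line parallel to $v$. It extends to all $v$ by continuity.

\step{Step 2: A bound which does not depend on the interval} Keep the same notation, take $s_0,s_1\in I$ and let $v=(s_1-s_0,t_1-t_0)$. By \eqref{three}, a.e. in $\Omega$,
$$
\partial_v\Phi\le Le^{|\lambda|t_1}\,\omega-(t_1-t_0)\,\omega^2\le\frac{L^2e^{2|\lambda|t_1}}{4(t_1-t_0)} .
$$
As $\Phi$ is Lipschitz on the convex set $\Omega$, we obtain
\begin{equation}\label{harnack}
\Phi(s_1,t_1)\le\Phi(s_0,t_0)+\frac{L^2e^{2|\lambda|t_1}}{4(t_1-t_0)},\qquad s_0,s_1\in I,\quad a<t_0<t_1 .
\end{equation}

\step{Step 3: The whole interval is good} Let $O$ be the union of all good intervals which are open in $[0,1]$, and let $Z=[0,1]\setminus O$.

Let $J$ be a connected component of $O$. Its compact subintervals are good, by a finite covering. So \eqref{harnack} holds for all $s_0,s_1\in J$, and fixing $s_0$ we see that $J$ is good. By lower semicontinuity $\bar J$ is good too. Step 2 then shows that \eqref{harnack} holds on $\bar J$, {\it endpoints included}.

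Suppose that $Z\ne\emptyset$. The compact set $Z$ is covered by the closed sets $\{s:\Phi(s,a)\le n\}$, $n\in\mathbb N$. By Baire's theorem there are an integer $n$ and an interval $I$, open in $[0,1]$ and meeting $Z$, such that $\Phi(\cdot,a)\le n$ on $I\cap Z$. Let $t>a$ and $s\in I$. If $s\in Z$, then $\Phi(s,t)\le n$. If $s\notin Z$, then the component $J$ of $O$ containing $s$ has an endpoint $s_0\in I\cap Z$. Applying \eqref{harnack} on $\bar J$ with $t_0=(a+t)/2$ and $t_1=t$, we find
$$
\Phi(s,t)\le n+\frac{L^2e^{2|\lambda|t}}{2(t-a)} .
$$
Hence $I$ is good, which contradicts $I\cap Z\neq\emptyset$. So $O=[0,1]$, and $[0,1]$ is good.

Since $a>0$ is arbitrary, $G$ and $\Phi$ are locally Lipschitz on $[0,1]\times(0,+\infty)$, and \eqref{three} holds a.e. on this set.

\step{Step 4: Use of the Euclidean tangents} At a.e. point, $N(v)^2=\langle v,v\rangle$ for a nonnegative symmetric bilinear form. By \eqref{three},
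$$
\tfrac12\langle v,v\rangle+\partial_v\Phi\ \ge\ \tfrac12N(v)^2-\omega N(v)\ \ge\ -\tfrac12\omega^2\qquad\text{for all }v,
$$
with equality for $v=e_2$. Thus $e_2$ minimizes the quadratic polynomial on the left, so that
$$
\partial_v\Phi=-\langle e_2,v\rangle\qquad\text{for all }v .
$$
For $\tau>0$ and $v=e_1+\tau e_2$ this gives
$$
N(v)^2+2\tau\,\partial_v\Phi=\langle e_1+\tau e_2,\,e_1-\tau e_2\rangle=N(e_1)^2-\tau^2\omega^2\le L^2e^{-2\lambda t}.
$$
By Fubini's theorem, for a.e. $\varepsilon>0$ this holds at almost every point of the segment $s\mapsto(s,\varepsilon+s\tau)$. The image of the segment under $G$ is a Lipschitz curve with speed $N(v)$. Integrating in $s$ and using the Cauchy--Schwarz inequality, we get
$$
\sd^2(S_\varepsilon\gamma_0,S_{\varepsilon+\tau}\gamma_1)+2\tau\big(F(S_{\varepsilon+\tau}\gamma_1)-F(S_\varepsilon\gamma_0)\big)\le L^2e^{-2\lambda\varepsilon}k(\tau),
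$$
where $k(\tau)=\int_0^1e^{-2\lambda s\tau}ds=1-\lambda\tau+O(\tau^2)$. We use $F(S_\varepsilon\gamma_0)\le F(\gamma_0)$ and let $\varepsilon\to0$. For every $L$-Lipschitz curve with $\gamma_0\in\Dom F$ we obtain
\begin{equation}\label{key}
\sd^2(\gamma_0,S_\tau\gamma_1)+2\tau\big(F(S_\tau\gamma_1)-F(\gamma_0)\big)\le L^2k(\tau),\qquad\tau>0 .
\end{equation}

\step{Step 5: Conclusion} Let $\gamma$ be a geodesic of length $L$ with endpoints in $\Dom F$, let $0<\theta<1$ and $y=S_\tau\gamma_\theta$. Apply \eqref{key} to the arc from $\gamma_0$ to $\gamma_\theta$ and to the arc from $\gamma_1$ to $\gamma_\theta$, of lengths $\theta L$ and $(1-\theta)L$. Add the two inequalities with weights $1-\theta$ and $\theta$. By the triangle inequality,
$$
(1-\theta)\,\sd^2(\gamma_0,y)+\theta\,\sd^2(\gamma_1,y)\ge\theta(1-\theta)L^2,
$$
and therefore
$$
F(S_\tau\gamma_\theta)\le(1-\theta)F(\gamma_0)+\theta F(\gamma_1)+\theta(1-\theta)L^2\,\frac{k(\tau)-1}{2\tau}.
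$$
Letting $\tau\to0$ and using lower semicontinuity, we get \eqref{conv}.

If $X$ is a length space, then \eqref{key} holds with $\gamma_0=y\in\Dom F$, $\gamma_1=x_t$ and $L=\sd(y,x_t)$, by approximation. Subtracting $\sd^2(y,x_t)$, dividing by $2\tau$ and letting $\tau\to0$ gives \eqref{evi}.
\hfill$\Box$

\bigskip

We next check that Wasserstein spaces have Euclidean tangents. Over a manifold or a Hilbert space this can also be obtained by combining \cite{FSS} and \cite{NPS}. We give a direct proof, based on K.~Kuwada's use of the Hopf--Lax formula \cite{Kuw}, which also covers the setting of Corollary \ref{diff}.

Let $M$ be complete and separable and let $\Lipb$ be the space of bounded Lipschitz functions on $M$. For $\phi\in\Lipb$ set
$$
\lip\phi(x)=\limsup_{y\to x}\frac{|\phi(y)-\phi(x)|}{\sd(x,y)},\qquad Q_\tau\phi(x)=\inf_y\Big\{\phi(y)+\frac{\sd^2(x,y)}{2\tau}\Big\},\quad Q_0\phi=\phi .
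$$
We use the following facts from \cite[Sects.~3 and 4]{AGSinv}. First, $|D\phi|\le\lip\phi$ holds $\mm$-a.e., and every $\phi\in W^{1,2}$ is the limit in $L^2(\mm)$ of functions $\phi_n\in\Lipb$ with $\lip\phi_n\to|D\phi|$ in $L^2(\mm)$. Second, $Q_\tau\phi(x)$ is bounded and Lipschitz in $(\tau,x)$, and for all $x$ and all $\tau>0$ its right derivative in $\tau$ satisfies
\begin{equation}\label{hj}
\partial_\tau^+Q_\tau\phi+\tfrac12(\lip Q_\tau\phi)^2\le0 .
\end{equation}
Kantorovich duality reads
\begin{equation}\label{dual}
\tfrac12W_2^2(\mu,\nu)=\sup_{\phi\in\Lipb}\Big\{\int Q_1\phi\,d\nu-\int\phi\,d\mu\Big\}.
\end{equation}
Moreover, along a Lipschitz curve in $\PP(M)$,
\begin{equation}\label{basic}
\Big|\frac{d}{ds}\int\phi\,d\mu_s\Big|\le|\dot\mu_s|\,\|\lip\phi\|_{L^2(\mu_s)}\qquad\text{for a.e. }s .
\end{equation}
To see this, apply the Cauchy--Schwarz inequality on an optimal plan between $\mu_s$ and $\mu_{s+h}$. This plan gives mass $O(h^2/r^2)$ to $\{\sd\ge r\}$, so it suffices to let $h\to0$ and then $r\to0$.

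\begin{lemma}\label{tangent}
Let $\Omega\subset\rr^2$ be a bounded open rectangle and let $G:\Omega\to\PP(M)$ be Lipschitz. If $\int_\Omega G(z)\,dz\le C\mm$ for a Hilbertian measure $\mm$, then $N_z^2$ is a quadratic form for a.e. $z$.
\end{lemma}

\noindent{\bf Proof.} For $\phi\in\Lipb$ set
$$
A_\phi(z)=\int\phi\,dG(z),\qquad E_\phi(z)=\int|D\phi|^2\,dG(z).
$$
The function $A_\phi$ is Lipschitz. By the assumption on $\mm$, the function $E_\phi$ is well defined a.e. and integrable.

Fix $v\in\qq^2$ and take $\phi_n\to\phi$ as above. Then $A_{\phi_n}\to A_\phi$ and $\|\lip\phi_n\|_{L^2(G(\cdot))}\to E_\phi^{1/2}$ in $L^2(\Omega)$. Applying \eqref{basic} to $\phi_n$ and passing to the limit in the sense of distributions, we get $|\partial_vA_\phi|\le N_z(v)E_\phi^{1/2}$ a.e. Hence the essential supremum $q_v$ of the family $\{2\,\partial_vA_\phi-E_\phi:\phi\in\Lipb\}$ satisfies $0\le q_v(z)\le N_z(v)^2$ a.e.

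For the reverse inequality, fix $h>0$ and $\phi\in\Lipb$, and consider the Lipschitz function $B(\tau,z)=\int Q_\tau\phi\,dG(z)$. By \eqref{hj} and the definition of $q_v$, applied to $Q_\tau\phi/h$,
$$
\partial_\tau B+h\,\partial_vB\le\tfrac12h^2q_v(z)\qquad\text{for a.e. }(\tau,z).
$$
We integrate along $\tau\mapsto(\tau,z+\tau hv)$. For a.e. $z\in\Omega$ with $z+hv\in\Omega$ we get
$$
\int Q_1\phi\,dG(z+hv)-\int\phi\,dG(z)\le\frac{h^2}2\int_0^1q_v(z+\tau hv)\,d\tau .
$$
The left-hand side is continuous in $z$, so its supremum over $\phi$ equals its supremum over a countable family independent of $z$. By \eqref{dual}, the same bound thus holds a.e. for $\frac12W_2^2(G(z),G(z+hv))$. Dividing by $h^2$ and letting $h\to0$ gives $N_z(v)^2\le q_v(z)$ a.e.

An essential supremum is attained along a countable subfamily. So there is a countable $\qq$-vector space $\mathcal D\subset\Lipb$ such that, for a.e. $z$ and all $v\in\qq^2$,
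$$
N_z(v)^2=\sup_{\phi\in\mathcal D}P(v,\phi),\qquad P(v,\phi)=2\,\partial_vA_\phi(z)-E_\phi(z).
$$
For a.e. $z$ the first term of $P$ is bilinear on $\qq^2\times\mathcal D$, and the second is quadratic on $\mathcal D$ because $\mm$ is Hilbertian. Therefore
$$
P(v+w,\phi+\psi)+P(v-w,\phi-\psi)=2P(v,\phi)+2P(w,\psi).
$$
Taking the supremum over $\phi,\psi\in\mathcal D$ gives the parallelogram identity for $N_z$ on $\qq^2$, and by continuity on $\rr^2$.
\hfill$\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{main}.}

Assume (a). Gradient curves are then determined by their initial points, so they form a semigroup. Every finite measure on $M$ is Hilbertian \cite{LP,DGPS}. Hence Lemma \ref{tangent}, with $\mm=\int_\Omega G(z)\,dz$, shows that $X$ has Euclidean tangents, and Theorem \ref{metric} gives (b). Clearly (b) implies (c). That (d) implies (a) holds in every metric space, see \cite[Lemma~4.3.4]{AGS} and \cite[Sect.~3]{MS}.

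It remains to prove that (c) implies (d). This is essentially known \cite{AGS,Sav}, but we include a proof since we assume neither compactness nor curvature bounds. First, dividing \eqref{conv} by $\theta$ and letting $\theta\to0$ gives
\begin{equation}\label{slope}
F(\nu')\ge F(\mu')-|\partial F|(\mu')\,W_2(\mu',\nu')+\frac\lambda2W_2^2(\mu',\nu'),\qquad\mu',\nu'\in\Dom F .
\end{equation}

Let $(\mu_t)$ be a gradient curve and $\nu\in\Dom F$. By S.~Lisini's theorem \cite{Lis}, on each compact subinterval of $(0,+\infty)$ there is a random absolutely continuous curve $\xi$ in $M$ such that $\xi_t$ has law $\mu_t$ and $\ee|\dot\xi_t|^2=|\dot\mu_t|^2$ for a.e. $t$. Fix a time $t$ at which this identity and \eqref{ede} hold, and such that:
\begin{enumerate}
\item[i)] $W_2^2(\mu_\cdot,\nu)$ is differentiable at $t$, and $t$ is a Lebesgue point of $|\partial F|(\mu_\cdot)$;
\item[ii)] $\xi$ is almost surely differentiable at $t$, and $h^{-1}\int_t^{t+h}|\dot\xi_r|\,dr\to|\dot\xi_t|$ in mean square.
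\end{enumerate}
Almost every $t$ qualifies, by the theorems of Fubini and Lebesgue. By ii), the variables $\sd^2(\xi_{t+h},\xi_t)/h^2$ are uniformly integrable along any sequence $h\to0$.

Set $\alpha=|\dot\mu_t|$ and $\ell=W_2(\mu_t,\nu)$, and let $\gamma$ be the geodesic from $\mu_t$ to $\nu$ given by (c). There is a random geodesic $\eta$ in $M$ such that $\eta_s$ has law $\gamma_s$ and $\ee|\dot\eta_0|^2=\ell^2$, see \cite[Cor.~7.22]{Vil} and \cite[Th.~7.2.2]{AGS}. By gluing we may assume that $\eta_0=\xi_t$. Let $\beta=\ee\langle\dot\xi_t,\dot\eta_0\rangle$ and $\varepsilon>0$. Almost surely,
$$
\limsup_{h\downarrow0}\frac{\sd^2(\xi_{t+h},\eta_1)-\sd^2(\eta_0,\eta_1)}{2h}\le-\langle\dot\xi_t,\dot\eta_0\rangle,\qquad
\lim_{h\downarrow0}\frac{\sd(\xi_{t-h},\eta_{\varepsilon h})}h=|\dot\xi_t+\varepsilon\dot\eta_0|,
$$
the first relation being the first variation inequality in $M$. Uniform integrability allows us to take expectations, whence
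\begin{equation}\label{two}
\frac12\frac d{dt}W_2^2(\mu_t,\nu)\le-\beta,\qquad
\limsup_{h\downarrow0}\frac{W_2^2(\mu_{t-h},\gamma_{\varepsilon h})}{h^2}\le\alpha^2+2\varepsilon\beta+\varepsilon^2\ell^2 .
\end{equation}
By i), we can let $h\downarrow0$ along a sequence on which $|\partial F|(\mu_{t-h})\to\alpha$. Since $F(\mu_{t-h})=F(\mu_t)+h\alpha^2+o(h)$, inequalities \eqref{slope} and \eqref{two} give
$$
\liminf\frac{F(\gamma_{\varepsilon h})-F(\mu_t)}h\ge\alpha^2-\alpha\sqrt{\alpha^2+2\varepsilon\beta+\varepsilon^2\ell^2}\ge-\varepsilon\beta-\frac{\varepsilon^2\ell^2}2 .
$$
By \eqref{conv}, the left-hand side is at most $\varepsilon\big(F(\nu)-F(\mu_t)-\lambda\ell^2/2\big)$. Divide by $\varepsilon$ and let $\varepsilon\to0$. With the first part of \eqref{two}, this gives \eqref{evi}.
\hfill$\Box$

\bigskip

\noindent{\bf Proof of Corollary \ref{diff}.}

By Lemma \ref{tangent}, $X$ has Euclidean tangents. By \eqref{contr} the solutions are unique, so they form a semigroup. Convergence in $X$ is weak convergence in $L^2(\mm)$, or equivalently weak-$*$ convergence in $L^\infty(\mm)$. Since $U$ is convex and continuous on $[0,K]$, the entropy is finite and lower semicontinuous on $X$. In view of Theorem \ref{metric}, it suffices to find a strong upper gradient for which the solutions are gradient curves.

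\step{Step 1: Truncation} We have $dU'(r)=df(r)/r$ in the Stieltjes sense. For small $\delta>0$, let $U_\delta$ be the $C^1$ convex function on $[0,K]$ which equals $U$ on $[\delta,K]$ and satisfies $dU_\delta'(r)=df(r)/\max(r,\delta)$. On $[0,\delta]$ we have $|U_\delta-U(\delta)|\le\delta|U'(\delta)|+f(\delta)$, and $\delta U'(\delta)=f(\delta)+U(\delta)$. Hence $U_\delta\to U$ uniformly as $\delta\to0$. Let $\UU_\delta$ be the corresponding functional, and set
$$
g_\delta(u)^2=\int\frac{|Df(u)|^2}{\max(u,\delta)}\,d\mm,\qquad g=\sup_\delta g_\delta,
$$
with the value $+\infty$ if $f(u)\notin W^{1,2}$.

By the chain rule, $g_\delta(u)^2$ is the Sobolev energy of a bi-Lipschitz function of $f(u)$. So $g$ is lower semicontinuous for the strong topology of $L^2(\mm)$. It is then Borel on $X$, since the strong and weak topologies of this separable space have the same Borel sets. Likewise $U'_\delta(u)$ is a $C^1$ function of $f(u)$, and $|DU_\delta'(u)|=|Df(u)|/\max(u,\delta)$. Convexity gives
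\begin{equation}\label{lin}
\UU_\delta(u)-\UU_\delta(u')\le\int U_\delta'(u)\,(u-u')\,d\mm .
\end{equation}

We shall use the following criterion. Let $H$ be real valued and lower semicontinuous on a compact interval. Let $a,b\geq0$ be such that $b$ and $a(1+b)$ are integrable, and suppose that $H(t)-H(t')\le a(t)\,|\int_{t'}^tb\,|$ for all $t,t'$ with $a(t)<\infty$. Then $H$ is absolutely continuous. This is \cite[Th.~1.2.5]{AGS} after the change of variable $t\mapsto\int^t(1+b)$.

\step{Step 2: $g$ is a strong upper gradient} After reparametrization, it is enough to consider a curve $(u_s)$ in $X$ with constant speed $L>0$ and $\int_0^1g(u_s)\,ds<\infty$. The integrated form of \eqref{basic} extends by approximation to $\phi\in W^{1,2}$, with $|D\phi|$ in place of $\lip\phi$. Together with \eqref{lin} it gives, when $g(u_s)<\infty$,
$$
\UU_\delta(u_s)-\UU_\delta(u_{s'})\le L\,\Big|\int_{s'}^s\big\||DU_\delta'(u_s)|\big\|_{L^2(u_r\mm)}\,dr\Big|\le L\sqrt{K/\delta}\;g(u_s)\,|s-s'| .
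$$
By the criterion, $s\mapsto\UU_\delta(u_s)$ is absolutely continuous. As $r\to s$, the norm under the integral tends to a limit which is at most $g(u_s)$. Letting $s'\to s$ from both sides, we get $|\frac d{ds}\UU_\delta(u_s)|\le Lg(u_s)$ a.e. We integrate and let $\delta\to0$ to obtain \eqref{sug}.

\step{Step 3: Solutions are gradient curves} Let $u$ be a solution in $X$, and let $b(t)=\||Df(u_t)|\|_{L^2(\mm)}$, which is locally square integrable on $[0,+\infty)$. By \eqref{lin} and \eqref{weak}, when $b(t)<\infty$,
$$
\UU_\delta(u_t)-\UU_\delta(u_{t'})\le-\int_{t'}^t\!\int\Gamma\big(U'_\delta(u_t),f(u_r)\big)\,d\mm\,dr\le\frac{b(t)}\delta\,\Big|\int_{t'}^tb\,\Big| .
$$
Again $\UU_\delta(u_t)$ is absolutely continuous. Letting $t'\to t$ from both sides in the first inequality, at a Lebesgue point of $r\mapsto f(u_r)\in W^{1,2}$, shows that its derivative is $-g_\delta(u_t)^2$ a.e. By monotone convergence,
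\begin{equation}\label{diss}
\UU(u_s)-\UU(u_t)=\int_s^tg(u_r)^2\,dr,\qquad0\le s\le t .
\end{equation}

To bound the speed we follow Kuwada's lemma \cite[Lemma~6.1]{AGSinv}. Recall that $|Df(u)|=0$ a.e. on $\{u=0\}$. For $\phi\in\Lipb$, $h>0$ and $r=s+\tau h$, relations \eqref{hj} and \eqref{weak} give for a.e. $\tau$
$$
\frac d{d\tau}\int Q_\tau\phi\;u_r\,d\mm\le\int\Big(-\frac12|DQ_\tau\phi|^2u_r+h\,|DQ_\tau\phi|\,|Df(u_r)|\Big)d\mm\le\frac{h^2}2\,g(u_r)^2 .
$$
By \eqref{dual}, $W_2^2(u_s,u_{s+h})\le h\int_s^{s+h}g(u_r)^2\,dr$. So $u$ is locally absolutely continuous in $X$ and $|\dot u_t|\le g(u_t)$ a.e. On the other hand, \eqref{diss} and Step 2 give $g(u_t)^2\le g(u_t)|\dot u_t|$ a.e. This proves \eqref{ede}.
\hfill$\Box$

\bigskip

\noindent{\bf Proof of Proposition \ref{whole}.}

Since \eqref{mccann} fails, there are $r>0$ and $\rho>1$ with $\rho^{d-1}f(r\rho^{-d})>f(r)$. Let $B$ be the centered ball of volume $1/r$. As in \cite{BC}, take $u_0=r\mathbf 1_B$ and $v_0=r\rho^{-d}\mathbf 1_{\rho B}$. The functions $\phi_0(x)=(1-\rho)|x|^2/2$ and $\psi_0(y)=(1-\rho^{-1})|y|^2/2$ satisfy
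$$
\tfrac12|x-y|^2-\phi_0(x)-\psi_0(y)=\frac{|\rho x-y|^2}{2\rho}\ge0 .
$$
Choose $\psi\in C_c^\infty$ with $0\le\psi\le\psi_0$ and $\psi=\psi_0$ on $\rho B$. Then choose $\phi$ smooth, constant near infinity, equal to $\phi_0$ on a large ball containing $B$, and at most $-\max\psi$ outside that ball. We have $\phi(x)+\psi(y)\le|x-y|^2/2$ everywhere, with equality when $x\in B$ and $y=\rho x$. Hence
$$
\tfrac12W_2^2(u_t,v_t)\ge\int\phi\,u_t+\int\psi\,v_t,
$$
with equality at $t=0$. By \eqref{pde} and the conservation of mass, the right-hand side is a $C^1$ function of $t\geq0$. Its derivative at $0$ is
$$
\int f(u_0)\Delta\phi+\int f(v_0)\Delta\psi=d\,|B|\,(\rho-1)\big(\rho^{d-1}f(r\rho^{-d})-f(r)\big)>0 ,
$$
and the claim follows.
\hfill$\Box$

\bigskip

\begin{remark}\label{ball}
Suppose, as in \cite[Th.~1]{BC}, that the Neumann problem in the ball $B_R$ is contractive for smooth positive data of equal mass. By $L^1$ stability \cite[Chap.~11]{Vaz}, it is then contractive for bounded nonnegative data. Corollary \ref{diff} applies with $\lambda=0$, with any $K$, and with $\mm$ any multiple of the Lebesgue measure on $\bar B_R$. The uniform distributions on the balls $B_s$, for $s$ in a compact subinterval of $(0,R)$, form a geodesic. Hence $s\mapsto s^dU(cs^{-d})$ is convex on $(0,R)$ for every $c>0$. Its derivative is $-d\,s^{d-1}f(cs^{-d})$, and \eqref{mccann} follows. No differentiability of $f$ is needed.
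\end{remark}

\begin{remark}
Theorem \ref{main} assumes that the flow exists. Under (c) the slope is automatically a strong upper gradient \cite[Cor.~2.4.10]{AGS}, and existence results are given in \cite{AGS,Sav}. Neither half of this assumption can be dropped from (a)$\Rightarrow$(b), even for $X=\rr$, seen as the set of Dirac masses in $\PP(\rr)$.

If $F=\mathbf 1_{(0,+\infty)}$, the slope vanishes and the gradient curves are the constant ones. They start from every point and are contractive, but $F$ is not convex. Here \eqref{sug} fails.

If $(q_k)$ enumerates $\qq$, $F(q_k)=k$ and $F=+\infty$ elsewhere, then \eqref{sug} holds and constant gradient curves start from every point of the dense set $\Dom F$. Again $F$ is not convex. So the flow must also start from points of infinite energy.
\end{remark}

\begin{remark}
Theorem \ref{metric} is false without Euclidean tangents. Give the plane the length distance which uses the Euclidean norm in $\{x_1\le0\}$ and the $\ell^1$ norm in $\{x_1>0\}$, and let $F(x)=x_2$. Then $F$ is $1$-Lipschitz with slope $1$, and its gradient flow consists of vertical translations, which are isometries. A path from $(-1,0)$ to $(1,1)$ which meets the vertical axis for the last time at height $y$ has length at least $\sqrt{1+y^2}+1+|1-y|$. So the geodesic between these two points is the broken line through $(0,1)$. Along it $F$ increases linearly and then stays constant. Because of this concave corner, $F$ is not $\lambda$-convex along all geodesics for any $\lambda$.

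S.~Ohta and K.-T.~Sturm \cite{OS} showed that convexity does not imply contraction in non-Euclidean normed spaces. Thus both directions of the equivalence fail for general geodesic spaces.
\end{remark}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e. {\it Gradient flows in metric spaces and in the space of probability measures}. Second edition, Birkh\"auser, 2008.

\bibitem{AGSinv} L.~Ambrosio, N.~Gigli and G.~Savar\'e. Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below. {\it Invent. Math.} 195 (2014), 289--391.

\bibitem{AGSduke} L.~Ambrosio, N.~Gigli and G.~Savar\'e. Metric measure spaces with Riemannian Ricci curvature bounded from below. {\it Duke Math. J.} 163 (2014), 1405--1490.

\bibitem{AGSbe} L.~Ambrosio, N.~Gigli and G.~Savar\'e. Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds. {\it Ann. Probab.} 43 (2015), 339--404.

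\bibitem{AMS} L.~Ambrosio, A.~Mondino and G.~Savar\'e. Nonlinear diffusion equations and curvature conditions in metric measure spaces. {\it Mem. Amer. Math. Soc.} 262 (2019).

\bibitem{BC} F.~Bolley and J.~A.~Carrillo. Nonlinear diffusion: geodesic convexity is equivalent to Wasserstein contraction. {\it Comm. Partial Differential Equations} 39 (2014), 1860--1869.

\bibitem{BGGK} F.~Bolley, I.~Gentil, A.~Guillin and K.~Kuwada. Equivalence between dimensional contractions in Wasserstein distance and the curvature-dimension condition. {\it Ann. Sc. Norm. Super. Pisa Cl. Sci.} 18 (2018), 845--880.

\bibitem{DS} S.~Daneri and G.~Savar\'e. Eulerian calculus for the displacement convexity in the Wasserstein distance. {\it SIAM J. Math. Anal.} 40 (2008), 1104--1122.

\bibitem{DGPS} S.~Di~Marino, N.~Gigli, E.~Pasqualetto and E.~Soultanis. Infinitesimal Hilbertianity of locally CAT$(\kappa)$-spaces. {\it J. Geom. Anal.} 31 (2021), 7621--7685.

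\bibitem{FSS} M.~Fornasier, G.~Savar\'e and G.~E.~Sodini. Density of subalgebras of Lipschitz functions in metric Sobolev spaces and applications to Wasserstein Sobolev spaces. {\it J. Funct. Anal.} 285 (2023), 110153.

\bibitem{HL} F.~Huang and Z.~Liu. Sharp Wasserstein contractivity exponents for the porous medium equation in several dimensions. arXiv:2611.37490, 2026.

\bibitem{Kir} B.~Kirchheim. Rectifiable metric spaces: local structure and regularity of the Hausdorff measure. {\it Proc. Amer. Math. Soc.} 121 (1994), 113--123.

\bibitem{Kuw} K.~Kuwada. Duality on gradient estimates and Wasserstein controls. {\it J. Funct. Anal.} 258 (2010), 3758--3774.

\bibitem{Lis} S.~Lisini. Characterization of absolutely continuous curves in Wasserstein spaces. {\it Calc. Var. Partial Differential Equations} 28 (2007), 85--120.

\bibitem{LP} D.~Lu\v ci\'c and E.~Pasqualetto. Infinitesimal Hilbertianity of weighted Riemannian manifolds. {\it Canad. Math. Bull.} 63 (2020), 118--140.

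\bibitem{LW} A.~Lytchak and S.~Wenger. Area minimizing discs in metric spaces. {\it Arch. Ration. Mech. Anal.} 223 (2017), 1123--1182.

\bibitem{McC} R.~J.~McCann. A convexity principle for interacting gases. {\it Adv. Math.} 128 (1997), 153--179.

\bibitem{MS} M.~Muratori and G.~Savar\'e. Gradient flows and Evolution Variational Inequalities in metric spaces. I: Structural properties. {\it J. Funct. Anal.} 278 (2020), 108347.

\bibitem{NPS} J.~N\'u\~nez-Zimbr\'on, E.~Pasqualetto and E.~Soultanis. Spaces with Riemannian curvature bounds are universally infinitesimally Hilbertian. arXiv:2508.05483, 2025.

\bibitem{OS} S.~Ohta and K.-T.~Sturm. Non-contraction of heat flow on Minkowski spaces. {\it Arch. Ration. Mech. Anal.} 204 (2012), 917--944.

\bibitem{Otto} F.~Otto. The geometry of dissipative evolution equations: the porous medium equation. {\it Comm. Partial Differential Equations} 26 (2001), 101--174.

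\bibitem{OW} F.~Otto and M.~Westdickenberg. Eulerian calculus for the contraction in the Wasserstein distance. {\it SIAM J. Math. Anal.} 37 (2005), 1227--1255.

\bibitem{vRS} M.-K.~von~Renesse and K.-T.~Sturm. Transport inequalities, gradient estimates, entropy, and Ricci curvature. {\it Comm. Pure Appl. Math.} 58 (2005), 923--940.

\bibitem{Sav} G.~Savar\'e. Gradient flows and diffusion semigroups in metric spaces under lower curvature bounds. {\it C. R. Math. Acad. Sci. Paris} 345 (2007), 151--154.

\bibitem{Vaz} J.~L.~V\'azquez. {\it The porous medium equation. Mathematical theory}. Oxford University Press, 2007.

\bibitem{Vil} C.~Villani. {\it Optimal transport, old and new}. Springer, 2009.

\end{thebibliography}

\end{document}
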